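\documentclass[a4paper,12pt]{article}
\usepackage{geometry,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lmr}{\operatorname{lmr}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\step}[2]{\par\medskip\noindent #1) \textit{#2}}

\title{A Short Proof of the Komatu--Loewner Equation\\ for Multiple Slits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $m$ disjoint simple curves, with arbitrary continuous parametrizations,
grow from the unit circle into a circularly slit disk. B\"ohm and Lauf showed
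that each curve has a well-defined speed at almost every time, and that the
normalized mapping functions satisfy the Komatu--Loewner equation whenever all
speeds exist. We derive both results from one first-order expansion. Its proof
takes place in a fixed domain and uses only the maximum principle and a sine
series in a half-annulus.
\end{abstract}

\section{Introduction and results}

The purpose of this note is to give an elementary proof of the two main
theorems of B\"ohm and Lauf \cite{BL}. Let $\Omega=\D\setminus C$ be an
$n$-connected \textit{circularly slit disk}: the set $C$ is the union of
disjoint closed proper arcs $C_1,\dots,C_{n-1}\subset\D$ of circles centered at
$0$. Let $\gamma_1,\dots,\gamma_m:[0,T]\to\overline\D$ be continuous,
injective and pairwise disjoint, with $\gamma_k(0)\in\partial\D$ and
$\gamma_k((0,T])\subset\Omega\setminus\{0\}$. By a \textit{cut domain} and its
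\textit{outer boundary} we mean
\[
  G=\Omega\setminus\bigcup_{k=1}^m\gamma_k\big((0,\tau_k]\big),\qquad
  \partial_0G=\partial\D\cup\bigcup_{k=1}^m\gamma_k\big([0,\tau_k]\big),
\]
where $\tau_1,\dots,\tau_m\in[0,T]$. There is exactly one conformal map $g_G$
of $G$ onto a circularly slit disk such that $g_G(0)=0$, $g_G'(0)>0$ and
$\partial_0G$ corresponds to $\partial\D$; see \cite{Conway}, Section~15.6.
Its \textit{logarithmic mapping radius} is $\lmr(g_G):=\ln g_G'(0)$.

If all $\tau_k$ equal $t$, we write this map as $g_t:\Omega_t\to D_t$. If
$\tau_k=t$ and $\tau_j=\tau$ for $j\ne k$, we call it $f_{k;t,\tau}$ and its
domain $\Omega_k(t,\tau)$. The speed of the $k$-th curve at time $t_0$ is
\[
  \lambda_k(t_0):=\lim_{t\to t_0}
  \frac{\lmr(f_{k;t,t_0})-\lmr(g_{t_0})}{t-t_0},
\]
provided that this limit exists in $\R$. Limits at $0$ and $T$ are one-sided.

\begin{theorem}[\cite{BL}, Theorem 1]\label{thm:ae}
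For almost every $t_0\in[0,T]$, all of $\lambda_1(t_0),\dots,\lambda_m(t_0)$
exist.
\end{theorem}

The differential equation involves the \textit{driving terms}
$\xi_k(t):=\lim_{z\to\gamma_k(t)}g_t(z)\in\partial\D$ and the following
kernel. For $\xi\in\partial\D$ there is exactly one conformal map
$\Phi(\xi,\cdot\,;t)$ of $D_t$ onto the right half-plane minus $n-1$ vertical
segments which sends $\xi$ to $\infty$ and $0$ to $1$; see \cite{Courant},
Theorem~2.3.

\begin{theorem}[\cite{BL}, Theorem 2]\label{thm:kl}
Let $t_0\in[0,T]$ be a time at which $\lambda_1(t_0),\dots,\lambda_m(t_0)$
exist. Then for each $z\in\Omega_{t_0}$ the trajectory $t\mapsto g_t(z)$ is
differentiable at $t_0$, with
\begin{equation}\label{eq:kl}
  \dot g_{t_0}(z)=g_{t_0}(z)\sum_{k=1}^m\lambda_k(t_0)\,
  \Phi\big(\xi_k(t_0),g_{t_0}(z);t_0\big).
\end{equation}
If in addition $g_t'(0)=c\,e^t$ near $t_0$ for some $c>0$, then
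$\sum_{k=1}^m\lambda_k(t_0)=1$.
\end{theorem}

The next statement is an immediate consequence.

\begin{corollary}
Outside a null set of times $t_0$, equation \eqref{eq:kl} holds for all
$z\in\Omega_{t_0}$. If $m=1$ and $g_t'(0)=e^t$ on $[0,T]$, it holds at every
time, with $\lambda_1=1$.
\end{corollary}

Section~\ref{sec:tools} contains three short lemmas. In
Section~\ref{sec:kl} we use them to expand $\log(g_t/g_{t_0})$ to first order
at an arbitrary time $t_0$ (Proposition~\ref{prop:exp}), and read off
Theorem~\ref{thm:kl}. In Section~\ref{sec:ae} the same expansion and the
monotonicity of $t\mapsto|g_t(z)|$ give Theorem~\ref{thm:ae}.
Section~\ref{sec:general} deals with other initial domains.

\begin{remark}
For one slit, the equation goes back to Komatu \cite{Komatu} and to Bauer and
Friedrich \cite{BF}. Chen, Fukushima and Rohde \cite{CFR} proved two-sided
differentiability in the chordal case, and Murayama \cite{Mur} developed a
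measure-driven chordal theory which includes multiple slits.

The proof in \cite{BL} represents $\log(g_t/g_{t_0})$ as a boundary integral,
by means of Green's function and the period matrix. Kernel convergence is then
used to show that the maps, the driving terms and $\Phi$ depend continuously on
time. The boundary integrals are compared with those for a single growing slit,
by different arguments for $t>t_0$ and $t<t_0$. Theorem~\ref{thm:ae} requires a
uniform version of this comparison and a construction with Riemann sums.
B\"ohm and Schlei\ss{}inger \cite{BS} later reached the almost everywhere
statement by a comparison with single slits in $\D$, but their argument builds
on Theorem~\ref{thm:kl} and on the integral formula and continuity results of
\cite{BL}. See also the thesis \cite{Boehm}.

None of these steps occurs below. The objects $\xi_k$ and $\Phi$ are used only
at the one time $t_0$, and both signs of $t-t_0$ are handled together. In
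particular, we neither need nor reprove the continuity of the driving terms or
the supplement on $C^2$ slits in \cite{BL}.
\end{remark}

\begin{remark}
The individual tools are known. Lemma~\ref{lem:max} is a form of the maximum
principle for excursion reflected Brownian motion (see \cite{Dre}); we prove it
by the open mapping argument familiar from uniqueness proofs for slit maps.
Lemma~\ref{lem:sine} is a special case of the boundary Harnack principle, and
the coefficient bound in its proof is the classical one for typically real
functions \cite{Rog}. The closest precedent for its use is the estimate of the
Poisson kernel on a small semicircle, from which Lawler \cite{Lawler} derives
the chordal Loewner equation and Drenning \cite{Dre} its multiply connected
version for one slit. Finally, the idea of recovering the speeds from $m$
trajectories, which we use in Section~\ref{sec:ae}, appears in \cite{BS}.
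\end{remark}

\section{Basic tools}\label{sec:tools}

Besides the existence of $g_G$ and $\Phi$, we rely on two classical facts about
the boundary behavior of a single conformal map.

\begin{itemize}
\item[(A)] A conformal map between finitely connected domains induces a
bijection of the boundary components (\cite{Conway}, Chapter~15). If two
corresponding components are circles on the Riemann sphere, then the map and
its inverse extend across them by reflection. This applies to $\Phi$, with the
circles $\partial\D$ and $i\R\cup\{\infty\}$.

\item[(B)] For a sequence $(z_\nu)$ in $\Omega_t$, we have
$g_t(z_\nu)\to\xi_k(t)$ if and only if $z_\nu\to\gamma_k(t)$.
\end{itemize}

Fact (B) is what makes $\xi_k(t)$ well defined, and it follows from
Carath\'eodory's theorem. Indeed, $\partial_0\Omega_t$ is locally connected, so
a Riemann map $\psi:\D\to\D\setminus\partial_0\Omega_t$ extends continuously to
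$\overline\D$. The tip $\gamma_k(t)$ is not a cut point of
$\partial_0\Omega_t$, so it has exactly one preimage (\cite{Pom}, Theorem~2.1
and Proposition~2.5). Now apply (A) to $g_t\circ\psi$.

For an open set $U\subset\Omega$, let $\HH(U)$ be the real vector space of all
functions $u=\Re F$, with $F$ holomorphic in $U$, for which there are constants
$\kappa_1,\dots,\kappa_{n-1}\in\R$ such that $u(z)\to\kappa_j$ whenever
$z\in U$ tends to a point of $C_j$. For these functions the arcs $C_j$ can be
ignored in the maximum principle.

\begin{lemma}\label{lem:max}
If $u\in\HH(U)$ and $\liminf_{z\to\zeta}u(z)\ge0$ for all
$\zeta\in\partial U\setminus C$, then $u\ge0$.
\end{lemma}

\begin{proof}
We may assume that $U$ is connected. As $\C\setminus C$ is connected and
unbounded, $\partial U\setminus C$ is not empty. So if $u(z_0)<0$, then
$u=\Re F$ takes every value in $(u(z_0),0)$. Choose such a value $x$ different
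from all $\kappa_j$. The level set $\{u=x\}$ does not accumulate at
$\partial U$, hence it is compact, and $\Im F$ attains a maximum on it. This is
impossible, because the nonconstant map $F$ is open.
\end{proof}

\begin{lemma}\label{lem:mono}
In every cut domain $G$ there is a holomorphic branch
$L_G(z)=\log(g_G(z)/z)$ with $L_G(0)=\lmr(g_G)$, and $\Re L_G\in\HH(G)$. If
$G'\subset G$ is another cut domain, then $\Re L_{G'}\ge\Re L_G$ in $G'$.
\end{lemma}

\begin{proof}
The function $g_G(z)/z$ is holomorphic and has no zeros. The logarithm has a
branch in a neighborhood of any proper arc of a circle centered at $0$. Hence,
by (A), both $\log z$ and $\log g_G(z)$ have branches in the part of $G$ near
$C_j$, and their real parts tend to constants at $C_j$. Cycles close to the
$C_j$ generate the homology of $G$, so the first assertion follows. At
$\partial_0G'$ we have $|g_{G'}|\to1$, while $|g_G|<1$. Thus
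Lemma~\ref{lem:max} applies to $\Re(L_{G'}-L_G)=\ln|g_{G'}/g_G|$.
\end{proof}

The last lemma concerns the half-annulus
\[
  A_R:=\{w\in\C:\ \Re w>0,\ R^{1/2}<|w|<R^{3/2}\},\qquad R>1.
\]

\begin{lemma}\label{lem:sine}
For each $\eps>0$ there is an $R_0(\eps)>1$ with the following property. Let
$R\ge R_0(\eps)$, and let $v\ge0$ be harmonic in $A_R$ and tend to $0$ at each
point of $\partial A_R\cap i\R$. Put
\[
  \mu(v):=\frac{2}{\pi R}\int_0^\pi v(-iRe^{iy})\sin y\,dy .
\]
Then $|v(w)-\mu(v)\Re w|\le\eps\,\mu(v)\Re w$ for all $w\in A_R$ with $|w|=R$.
\end{lemma}

\begin{proof}
By reflection, $V(x,y):=v(-iRe^{x+iy})$ extends to a harmonic function in the
strip $|x|<\frac12\ln R$ which is odd and $2\pi$-periodic in $y$. Therefore
\[
  V(x,y)=\sum_{\nu\ge1}V_\nu(x)\sin\nu y,\qquad
  V_\nu(x)=\frac2\pi\int_0^\pi V(x,y)\sin\nu y\,dy,\qquad
  V_\nu''=\nu^2V_\nu .
\]
For $0\le y\le\pi$ we have $V\ge0$ and $|\sin\nu y|\le\nu\sin y$, so
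$|V_\nu|\le\nu V_1$. With $\ell:=\frac14\ln R$ this gives
\[
  2\cosh(\nu\ell)\,|V_\nu(0)|=|V_\nu(\ell)+V_\nu(-\ell)|
  \le\nu\big(V_1(\ell)+V_1(-\ell)\big)=2\nu\cosh(\ell)\,V_1(0).
\]
Consequently, for $0<y<\pi$,
\[
  |V(0,y)-V_1(0)\sin y|\le V_1(0)\sin y\cdot
  \sum_{\nu\ge2}2\nu^2e^{-(\nu-1)\ell}.
\]
The sum tends to $0$ as $R\to\infty$, and $V_1(0)\sin y=\mu(v)\Re w$ for
$w=-iRe^{iy}$.
\end{proof}

\section{Proof of Theorem \ref{thm:kl}}\label{sec:kl}

Fix any $t_0\in[0,T]$. We abbreviate $L_t:=L_{\Omega_t}$ and
\[
  G:=\Omega_{t_0},\qquad a_k:=\gamma_k(t_0),\qquad
  \phi_k(z):=\Phi\big(\xi_k(t_0),g_{t_0}(z);t_0\big),\qquad P_k:=\Re\phi_k .
\]
Thus $\phi_k$ maps $G$ conformally onto the right half-plane minus $n-1$
vertical segments, and $\phi_k(0)=1$. By (A) and (B), $P_k\in\HH(G)$ and
\begin{equation}\label{eq:P}
  \phi_k(z)\to\infty\iff z\to a_k,\qquad\quad
  P_k\to0\ \text{ at each point of }\partial_0G\setminus\{a_k\}.
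\end{equation}
The increments of the logarithmic mapping radius are denoted by
\[
  \Delta(t):=\lmr(g_t)-\lmr(g_{t_0}),\qquad
  \Delta_k(t):=\lmr(f_{k;t,t_0})-\lmr(g_{t_0}).
\]

\begin{proposition}\label{prop:exp}
As $t\to t_0$, we have locally uniformly in $G$
\begin{equation}\tag{$\star$}\label{eq:star}
  L_t-L_{t_0}=\sum_{k=1}^m\Delta_k(t)\,\phi_k+o\big(|\Delta(t)|\big).
\end{equation}
\end{proposition}

The idea is to use $\phi_k$ as a coordinate near the tip $a_k$.
Lemma~\ref{lem:sine} then describes the real part of the left-hand side on a
small arc around each tip, and Lemma~\ref{lem:max} carries this description
into the domain.

\begin{proof}
Let $0<\eps\le\frac14$ and let $K\subset G$ be compact.

\step{1}{Choice of the arcs.}
Take open disks $B_k$ centered at $a_k$, with disjoint closures, such that
$\overline{B_k}$ misses $0$, $C$ and all curves $\gamma_j$ with $j\ne k$. By
\eqref{eq:P} there is an $M\ge1$ with $|\phi_k|\le M$ on $G\setminus B_k$ for
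all $k$. In particular, the segments omitted by $\phi_k$ lie in $|w|\le M$. Put
\[
  S_k:=\{z\in G:|\phi_k(z)|=R\},\qquad U_k:=\{z\in G:|\phi_k(z)|<R\},\qquad
  U:=\bigcap_kU_k .
\]
By \eqref{eq:P}, $S_k$ shrinks to $a_k$ as $R\to\infty$, and we can fix
$R>\max\{R_0(\eps),M^2,4M/\eps\}$ so large that $K\subset U$ and
\begin{equation}\label{eq:small}
  P_j\le\eps\ \text{ on }S_k\qquad(j\ne k).
\end{equation}
Since $R>M^2$, we have
\[
  A_R\subset\phi_k(G),\qquad S_k\subset\phi_k^{-1}(A_R)\subset B_k,\qquad
  0\in G\setminus\bigcup_jB_j\subset U .
\]
Next take open disks $B_k'\subset B_k$ centered at $a_k$ with
$|\phi_k|>R^{3/2}$ on $G\cap B_k'$, and let $B'$ be their union. From now on,
$t\ne t_0$ is any time so close to $t_0$ that, for every $k$, the piece of
$\gamma_k$ between $t_0$ and $t$ lies in $B_k'$.

Let $\sigma$ be the sign of $t-t_0$, and define
\[
  u:=\sigma\ln\Big|\frac{g_t}{g_{t_0}}\Big|\ \text{ in }G\cap\Omega_t,\qquad
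  u_k:=\sigma\ln\Big|\frac{f_{k;t,t_0}}{g_{t_0}}\Big|\ \text{ in }
  G\cap\Omega_k(t,t_0).
\]
By Lemma~\ref{lem:mono} these functions are nonnegative and of class $\HH$,
with $u_k\le u$, $u(0)=|\Delta(t)|$ and $u_k(0)=\sigma\Delta_k(t)$. By the
choice of $t$, the function $u$ is defined on $G\setminus B'$ and tends to $0$
at $\partial_0G\setminus B'$. Likewise, $u_k$ is defined on $G\setminus B_k'$
and tends to $0$ at $\partial_0G\setminus B_k'$. As $\phi_k^{-1}(A_R)$ misses
$B'$, Lemma~\ref{lem:sine} applies to $u_k\circ\phi_k^{-1}$ and
$u\circ\phi_k^{-1}$. With $b_k:=\mu(u_k\circ\phi_k^{-1})$ and
$c_k:=\mu(u\circ\phi_k^{-1})$ we get $0\le b_k\le c_k$ and
\begin{equation}\label{eq:arc}
  |u_k-b_kP_k|\le\eps\,b_kP_k,\qquad |u-c_kP_k|\le\eps\,c_kP_k
  \qquad\text{on }S_k .
\end{equation}

\step{2}{One growing slit.}
The set $\partial U_k\setminus C$ is contained in the union of $S_k$ and
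$\partial_0G\setminus B_k'$, and at the latter set both $u_k$ and $P_k$ tend to
$0$. Lemma~\ref{lem:max}, applied to $\eps b_kP_k\pm(u_k-b_kP_k)$, therefore
extends the first inequality in \eqref{eq:arc} to all of $U_k$. At $z=0$ it
reads
\begin{equation}\label{eq:b}
  |u_k(0)-b_k|\le\eps\,b_k .
\end{equation}

\step{3}{All slits growing.}
By \eqref{eq:small} and \eqref{eq:arc}, the inequality
\begin{equation}\label{eq:all}
  \Big|u-\sum_jc_jP_j\Big|\le\eps\sum_jc_j(P_j+1)
\end{equation}
holds on each $S_k$. The other points of $\partial U\setminus C$ lie in
$\partial_0G\setminus B'$, where $u$ and all $P_j$ tend to $0$. So
\eqref{eq:all} holds throughout $U$, again by Lemma~\ref{lem:max}. Put
$s:=\sum_jc_j$. At $z=0$ we find $|u(0)-s|\le2\eps s$, and on
$G\setminus\bigcup_jB_j$ we can use $P_j\le M$. Hence
\begin{equation}\label{eq:bound}
  s\le2u(0),\qquad\quad u\le2Ms\ \text{ on }G\setminus\bigcup_jB_j .
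\end{equation}

\step{4}{Comparison of $b_k$ and $c_k$.}
The domains $\Omega_t$ and $\Omega_k(t,t_0)$ coincide near $\overline{B_k}$.
Thus $u-u_k=\sigma\ln|g_t/f_{k;t,t_0}|$ extends harmonically to all of
$B_k\cap\Omega_t$ and tends to $0$ at $\overline{B_k}\cap\partial\Omega_t$. On
$\partial B_k\cap\Omega_t=\partial B_k\cap G$ it is at most $2Ms$, by
\eqref{eq:bound}. The ordinary maximum principle gives $u-u_k\le2Ms$ in
$B_k\cap\Omega_t$, and in particular on $S_k$. From the definition of $\mu$ we
obtain
\[
  0\le c_k-b_k\le\frac{4}{\pi R}\cdot2Ms\le\eps s .
\]
Together with \eqref{eq:b} this shows $|c_k-u_k(0)|\le2\eps s$.

\step{5}{Conclusion.}
Let $E_t:=L_t-L_{t_0}-\sum_k\Delta_k(t)\phi_k$. The last estimate,
\eqref{eq:all} and $s\le2u(0)$ yield
\[
  |\Re E_t|=\Big|u-\sum_ku_k(0)P_k\Big|
  \le6\eps\,|\Delta(t)|\Big(1+\sum_kP_k\Big)\qquad\text{on }K .
\]
As $\eps$ and $K$ were arbitrary, $\Re E_t=o(|\Delta(t)|)$ locally uniformly in
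$G$. By the interior gradient estimate for harmonic functions, the same is true
of $E_t'$. Since $E_t(0)$ is real, integration along paths from $0$ gives
\eqref{eq:star}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:kl}]
By hypothesis $\Delta_k(t)/(t-t_0)\to\lambda_k(t_0)$. At $z=0$,
\eqref{eq:star} says that $\Delta(t)=\sum_k\Delta_k(t)+o(|\Delta(t)|)$, so
$\Delta(t)=O(|t-t_0|)$. Dividing \eqref{eq:star} by $t-t_0$, we get
\[
  \frac{d}{dt}L_t(z)\Big|_{t=t_0}=\sum_{k=1}^m\lambda_k(t_0)\,\phi_k(z),
  \qquad z\in\Omega_{t_0}.
\]
Because $g_t(z)=z\exp L_t(z)$, this proves \eqref{eq:kl}. Taking $z=0$ shows
that $\sum_k\lambda_k(t_0)$ is the derivative of $\ln g_t'(0)$ at $t_0$, which
equals $1$ if $g_t'(0)=c\,e^t$ near $t_0$.
\end{proof}

\section{Proof of Theorem \ref{thm:ae}}\label{sec:ae}

\begin{proof}[Proof of Theorem \ref{thm:ae}]
Let $Z$ be a countable dense subset of $\Omega_T$ containing $0$. By
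Lemma~\ref{lem:mono}, the functions $t\mapsto\Re L_t(z)$, $z\in Z$, are
nondecreasing on $[0,T]$. By Lebesgue's theorem, at almost every $t_0$ all of
them have a finite derivative. Fix such a $t_0$ and use the notation of
Section~\ref{sec:kl}. Since $0\in Z$, we have $\Delta(t)=O(|t-t_0|)$. The real
part of \eqref{eq:star} now shows that
\begin{equation}\tag{$\star\star$}\label{eq:lin}
  \lim_{t\to t_0}\ \sum_{k=1}^m\frac{\Delta_k(t)}{t-t_0}\,P_k(z)
  \quad\text{exists in $\R$ for every }z\in Z .
\end{equation}

The vectors $(P_1(z),\dots,P_m(z))$, $z\in Z$, span $\R^m$. Indeed, if
$\sum_j\alpha_jP_j$ vanishes on $Z$, then it vanishes on the open set
$\Omega_T$, and hence on $G$ because it is harmonic. Along
$z=\phi_k^{-1}(x)$, $x\to+\infty$, we have $P_k\to\infty$ and, by \eqref{eq:P},
$P_j\to0$ for $j\ne k$. So $\alpha_k=0$ for every $k$.

Thus the $k$-th unit vector is a finite linear combination of these vectors.
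The same combination of the limits \eqref{eq:lin} shows that
$\Delta_k(t)/(t-t_0)$ converges, that is, $\lambda_k(t_0)$ exists.
\end{proof}

\section{Extension to arbitrary domains}\label{sec:general}

As observed in \cite{BL}, Section~5, other initial domains need only a change
of variable. Let $h$ map a domain $\Omega^*$ conformally onto a circularly slit
disk $\Omega$, with $h(z_0)=0$ and $h'(z_0)>0$. Let
$\gamma_1^*,\dots,\gamma_m^*$ be slits in $\Omega^*$ whose images
$\gamma_k=h\circ\gamma_k^*$, extended by continuity to $t=0$, are as in
Section~1. The mapping functions normalized at $z_0$ are then $g_t\circ h$ and
$f_{k;t,\tau}\circ h$. The logarithms of their derivatives at $z_0$ differ from
$\lmr(g_t)$ and $\lmr(f_{k;t,\tau})$ by the constant $\ln h'(z_0)$. So
$\lambda_k$, $\xi_k$ and $\Phi$ are unchanged, and Theorems~\ref{thm:ae}
and~\ref{thm:kl} hold for $g_t\circ h$.

\begin{thebibliography}{99}

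\bibitem{BF} R.~O. Bauer and R.~M. Friedrich, \emph{On radial stochastic
Loewner evolution in multiply connected domains}, J. Funct. Anal.
\textbf{237} (2006), 565--588.

\bibitem{Boehm} C. B\"ohm, \emph{Loewner equations in multiply connected
domains}, Dissertation, Universit\"at W\"urzburg, 2015.

\bibitem{BL} C. B\"ohm and W. Lauf, \emph{A Komatu--Loewner equation for
multiple slits}, Comput. Methods Funct. Theory \textbf{14} (2014);
arXiv:1405.2463.

\bibitem{BS} C. B\"ohm and S. Schlei\ss{}inger, \emph{The Loewner equation for
multiple slits, multiply connected domains and branch points}, Ark. Mat.
\textbf{54} (2016), 339--370.

\bibitem{CFR} Z.-Q. Chen, M. Fukushima and S. Rohde, \emph{Chordal
Komatu--Loewner equation and Brownian motion with darning in multiply connected
domains}, Trans. Amer. Math. Soc. \textbf{368} (2016), 4065--4114.

\bibitem{Conway} J.~B. Conway, \emph{Functions of one complex variable II},
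Springer, 1995.

\bibitem{Courant} R. Courant, \emph{Dirichlet's principle, conformal mapping,
and minimal surfaces}, Interscience, 1950.

\bibitem{Dre} S. Drenning, \emph{Excursion reflected Brownian motion and
Loewner equations in multiply connected domains}, arXiv:1112.4123.

\bibitem{Komatu} Y. Komatu, \emph{On conformal slit mapping of
multiply-connected domains}, Proc. Japan Acad. \textbf{26} (1950), no.~7,
26--31.

\bibitem{Lawler} G.~F. Lawler, \emph{Conformally invariant processes in the
plane}, Amer. Math. Soc., 2005.

\bibitem{Mur} T. Murayama, \emph{Loewner chains and evolution families on
parallel slit half-planes}, arXiv:2002.03359.

\bibitem{Pom} Ch. Pommerenke, \emph{Boundary behaviour of conformal maps},
Springer, 1992.

\bibitem{Rog} W. Rogosinski, \emph{\"Uber positive harmonische Entwicklungen
und typisch-reelle Potenzreihen}, Math. Z. \textbf{35} (1932), 93--121.

\end{thebibliography}
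\end{document}
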